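\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,braket,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Giry}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\at}[1]{\langle #1\rangle}

\title{Associative Normalization Must Keep the Evidence}
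\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distribution monad $\D$ is known to distribute over the maybe monad in one way only: any chance of failure becomes failure. We replace the maybe monad by an arbitrary monad and prove a dichotomy: each failure either is such a \emph{black hole} or makes the semantics record the exact normalizing constant. The dichotomy also holds without a distributive law, for every monad structure on $\F\D$, whenever the functor $\F$ has supports. For instance, $\D+1$ has exactly one monad structure and $\D+2$ has none. We prove continuous versions, and we show that the two hypotheses cannot both be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A Bayesian update has two outputs, the posterior and the constant by which we divided to obtain it:
\[
\mathit{evidence}\cdot\mathit{posterior}=\mathit{likelihood}\cdot\mathit{prior}.
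\]
Normalized semantics forgets the evidence. Di Lavore, Rom\'an and Sz\'eles \cite{DRS} show that the resulting composition is not associative. Their no-go theorem adds that no distributive law between the distribution monad and the maybe monad can repair it.

Two ways out remain. We could store something else alongside the posterior, or we could compose by a rule that does not come from a distributive law. We show that both lead to the same choice: lose the posterior or store the exact evidence. Let us first see this choice on two small examples.

\subsection{Example---The two coins problem}
We pick uniformly between a fair coin ($F$) and a biased coin ($B$) that lands heads a quarter of the time. We toss it and observe heads. \emph{Which coin did we pick?}

If each branch is normalized separately, both survive and we obtain $\frac12\ket F+\frac12\ket B$. Suppose instead that we \emph{(i)} let each branch return its evidence with its posterior, \emph{(ii)} use the evidence to reweight, and \emph{(n)} normalize.
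\begin{align*}
&\emph{(i)} && \tfrac12\ket{\tfrac12,F}+\tfrac12\ket{\tfrac14,B}\\
&\emph{(ii)} && \tfrac14\ket F+\tfrac18\ket B\\
&\emph{(n)} && \bigl(\tfrac38,\ \tfrac23\ket F+\tfrac13\ket B\bigr).
\end{align*}
This is Bayes' answer, and this way of composing is associative. It costs one real number.

\subsection{Example---Rounding the evidence}
\emph{Would an approximation be enough?} Take an associative semantics that does not distinguish surviving with probability $\frac12$ from surviving with probability $\frac14$; say, it only records that some mass was lost. It cannot distinguish the previous experiment from one with two fair coins, so it identifies the posteriors $\frac23\ket F+\frac13\ket B$ and $\frac12\ket F+\frac12\ket B$. We might hope that it still knows which coins are possible. We shall see that even this is lost, if its values are to be built from normalized distributions.

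\subsection{The price of associativity}
\emph{What must a normalized semantics remember in order to be associative?} We describe the extra information by a functor $\F$, so that a computation with results in $X$ is an element of $\F\D X$. A \emph{failure} is an element $\bot\in\F\varnothing$. Once $\F\D$ is a monad, each subdistribution $\omega$ has an interpretation $\kappa(\omega)\in\F\D X$: sample from $\omega$, and fail with the missing probability.

\begin{theorem*}[Dichotomy, Theorems \ref{thm:laws} and \ref{thm:supports}]
Consider a nontrivial monad structure on $\F\D$, and assume that either
\begin{enumerate}
\item[(A)] $\F$ is any monad and the structure arises from a distributive law $\D\F\to\F\D$; or
\item[(B)] $\F$ is any functor with supports, and the structure is arbitrary.
\end{enumerate}
Then each failure $\bot$ satisfies exactly one of the following.
\begin{enumerate}
\item It is a \emph{black hole}: $\kappa(\omega)=\bot$ for every $\omega$ of mass less than $1$.
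\item It \emph{keeps the evidence}: $\kappa$ embeds the subdistribution monad into $\F\D$.
\end{enumerate}
\end{theorem*}

Functors with supports include all polynomial functors, multisets, powersets and distributions. The second alternative needs continuum many elements in $\F1$. The maybe monad has two, so the no-go theorem of \cite{DRS} is the case of (A) where $\F$ is the maybe monad.

\subsection{Related work}
\emph{Black-hole semantics} is the only functorial one-point extension of convex algebras, by a theorem of Sokolova and Woracek \cite[Theorem 5.3]{SW}. This theorem and its equivalent form in \cite{DRS} are the closest results to ours. Both concern the functor $X+1$, and both assume a lifting to convex algebras. Rom\'an \cite{Roman} develops the non-associative alternative further. Bonchi, Sokolova and Vignudelli \cite{BSV} observed that the axiom $x+_p\bot=x$ identifies all probabilistic choices. Lemma \ref{lem:collapse} extends that calculation, using Flood's description of the congruences of the unit interval \cite{Flood}, which is also used in \cite{SW}.

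\emph{No-go theorems} go back to an argument of Plotkin \cite{VW}. Dahlqvist and Neves \cite{DN} adapted it to exclude every monad structure on sets of distributions, and Klin and Salamanca \cite{KS} did so for the double powerset. It is the last step of our Theorem \ref{thm:supports}. Zwart and Marsden \cite{ZM} exclude laws over monads with several constants, but they require the distributing operations to have units, which convex combinations lack. On the positive side, Fujii, Tsai, Montacute and Hasuo \cite{FTMH} construct laws from structural rules. Proposition \ref{prop:mixtures} passes from uniform to rational to real weights, as do the naturality theorems of Dahlqvist and Neves \cite{DN} and of Bloch and Fritz \cite{BF}.

\emph{Returning the evidence} is an old idea. It is part of the normalization primitive of Staton et al.\ \cite{Staton}, and Jacobs' hypernormalization \cite{Jacobs} also keeps the masses. We regard Proposition \ref{prop:evidence} as folklore; our contribution is its necessity.

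\subsection{Contributions}
We prove that every distributive law of $\D$ over a nontrivial monad with a failure contains one of two minimal laws (Theorem \ref{thm:laws}). For functors with supports, we prove the dichotomy for all monad structures (Theorem \ref{thm:supports}). We deduce no-go results, and we find all monad structures on $\D+E$, both in the discrete and the continuous case (Corollary \ref{cor:exceptions}, Theorem \ref{thm:continuous}). Finally, we construct a monad $\F\D$, satisfying neither (A) nor (B), that normalizes and forgets the evidence (Theorem \ref{thm:counter}).

\subsection{Synopsis}
Section \ref{sec:laws} recalls distributive laws and presents the two minimal ones. Section \ref{sec:failures} proves the dichotomy under (A). Section \ref{sec:supports} proves it under (B) and gives the applications. Section \ref{sec:counter} contains the counterexample.

\section{Distributive Laws}\label{sec:laws}

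This section fixes notation and recalls Beck's correspondence (Proposition \ref{prop:beck}). We then describe black-hole semantics and evidence semantics.

Unless stated otherwise, functors and monads are on the category of sets. For a monad $\T$, an element $t\in\T X$ and a function $k\colon X\to\T Y$, we write $t[k]\in\T Y$ for the Kleisli extension. The monad laws read
\[
\eta(x)[k]=k(x),\qquad t[\eta]=t,\qquad t[k][l]=t[x\mapsto k(x)[l]].
\]
We write $f_*t=\T f(t)=t[\eta\circ f]$. When $X$ has one or two elements, we list the values of $k$, as in $t[a]$ and $t[a,b]$. A monad is \emph{nontrivial} if its unit is injective; otherwise, each $\T X$ has at most one element.

\begin{definition}[Distributions and subdistributions]
The set $\D X$ consists of the finitely supported probability distributions on $X$. We write $\delta_x=\ket x$ for the Dirac distribution, and $\upsilon_X$ for the uniform distribution on a finite nonempty set. The maybe monad is $\M X=X+\{\bot\}$. We identify $\D\M X$ with the set of \emph{subdistributions}: finitely supported functions $\omega\colon X\to[0,1]$ of mass $|\omega|=\sum_x\omega(x)\le1$. They form a monad, with $\omega[k]=\sum_x\omega(x)k(x)$. \emph{Normalization}, $\D\M\to\M\D$, is given by $\omega^\circ=\omega/|\omega|$ and $0^\circ=\bot$.
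\end{definition}

\begin{definition}[Distributive law]
A \emph{distributive law} of $\D$ over a monad $\bS$ is a natural transformation $\psi\colon\D\bS\to\bS\D$ such that
\begin{align*}
\psi\circ\delta\bS&=\bS\delta, & \psi\circ\mu^\D\bS&=\bS\mu^\D\circ\psi\D\circ\D\psi,\\
\psi\circ\D\eta^\bS&=\eta^\bS\D, & \psi\circ\D\mu^\bS&=\mu^\bS\D\circ\bS\psi\circ\psi\bS.
\end{align*}
It \emph{contains} a law $\psi'$ over $\bS'$ if some injective monad morphism $j\colon\bS'\to\bS$ satisfies $\psi\circ\D j=j\D\circ\psi'$.
\end{definition}

\begin{proposition}[Beck \cite{Beck}]\label{prop:beck}
Distributive laws $\D\bS\to\bS\D$ correspond bijectively to the monad structures on $\bS\D$ for which $\iota=\eta^\bS\D\colon\D\to\bS\D$ and $\bS\delta\colon\bS\to\bS\D$ are monad morphisms and the \emph{middle unit law} holds: $\bS\delta(s)[\iota]=s$ for each $s\in\bS\D X$. The law is recovered as $\psi(\nu)=\iota(\nu)[\bS\delta]$.
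\end{proposition}

\subsection{Example---Black-hole semantics}
The \emph{black-hole law} $\D\M\to\M\D$ sends $\omega$ to itself when $|\omega|=1$, and to $\bot$ otherwise \cite{SW,DRS}. In the resulting monad, $\nu[k]$ is the usual mixture if $k$ fails at no point charged by $\nu$, and it is $\bot$ otherwise.

\subsection{Example---Evidence semantics}
The \emph{evidence monad} is $\W X=(0,1]\times X+\{\bot\}$. Its unit is $x\mapsto(1,x)$. Its multiplication sends $(\rho,(\sigma,x))$ to $(\rho\sigma,x)$, and sends both failures to $\bot$.

\begin{proposition}[Evidence law]\label{prop:evidence}
There is a distributive law $\psi^\W\colon\D\W\to\W\D$ given by
\[
\sum\nolimits_i\lambda_i\ket{\rho_i,x_i}+\lambda_\bot\ket\bot\ \longmapsto\ \Bigl(Z,\ \sum\nolimits_i\tfrac{\lambda_i\rho_i}{Z}\ket{x_i}\Bigr),\qquad Z=\sum\nolimits_i\lambda_i\rho_i,
\]
with value $\bot$ when $Z=0$. The composite $\W\D$ is isomorphic to the subdistribution monad.
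\end{proposition}
\begin{proof}
Transport the monad structure of $\D\M$ along the natural bijection $\W\D\cong\D\M$ given by $(\rho,\nu)\mapsto\rho\nu$ and $\bot\mapsto0$. The two inclusions become $\nu\mapsto\nu$ and $(\rho,x)\mapsto\rho\delta_x$, which are monad morphisms. The middle unit law becomes $(\rho\delta_\nu)[\iota]=\rho\nu$. Proposition \ref{prop:beck} applies and gives the formula.
\end{proof}

\section{Failures}\label{sec:failures}

We define the two alternatives for any monad structure on $\F\D$ (Definition \ref{def:alternatives}). We show that losing any information makes all proper masses indistinguishable (Lemma \ref{lem:collapse}), and we deduce the dichotomy for distributive laws (Theorem \ref{thm:laws}).

\subsection{Interpreting subdistributions}
Given $u\in\F1$ and $y\in Y$, write $u\at y\in\F Y$ for the image of $u$ along $y\colon1\to Y$. Call $u$ \emph{constant} if $u\at0=u\at1$ in $\F2$, where $2=\{0,1\}$. If $u\at y=u\at{y'}$ for some $y\ne y'$, then $u$ is constant: apply a function $Y\to2$ that separates these points.

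Let $\T$ be a nontrivial monad with underlying functor $\F\D$. We have $\T\varnothing=\F\varnothing$ and $\T1=\F1$, and $u[\eta x]=u\at{\delta_x}$ for each $u\in\F1$. The unit at $1=\{*\}$ is a non-constant element $e\in\F1$. Hence
\[
\iota\colon\D\to\T,\qquad\iota(\nu)=e\at\nu,
\]
is an injective natural transformation with $\iota(\delta_x)=\eta(x)$. For a distributive law, it is the $\iota$ of Proposition \ref{prop:beck}. Since $\iota(\nu)$ maps to $e$ along $X\to1$, we have
\begin{equation}\label{eq:idem}
\iota(\nu)[x\mapsto t]=t\qquad\text{for any fixed }t\in\T Y.
\end{equation}
We abbreviate $a+_pb=\iota(p\ket0+(1-p)\ket1)[a,b]$.

\begin{definition}[Black hole, keeping the evidence]\label{def:alternatives}
A \emph{failure} is an element $\bot\in\F\varnothing$. We also write $\bot$ for its images in $\F X$ and $\T X$, so that $\bot[k]=\bot$ for all $k$. Let $s\colon\M X\to\T X$ extend $\eta$ by $s(\bot)=\bot$, and define
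\[
\kappa\colon\D\M\to\T,\qquad\kappa(\omega)=\iota(\omega)[s].
\]
The failure is a \emph{black hole} if $\kappa(\omega)=\bot$ whenever $|\omega|<1$. It \emph{keeps the evidence} if $\kappa$ is an injective monad morphism.
\end{definition}

The two properties exclude each other. Note that $\kappa(0)=\bot$, and that $\kappa(\nu)=\iota(\nu)$ when $|\nu|=1$. We write $u_\rho=\kappa(\rho\ket*)\in\F1$ for the effect of surviving with probability $\rho$.

\begin{lemma}\label{lem:kappa}
If $\iota$ is a monad morphism, then so is $\kappa$. In that case,
\begin{equation}\label{eq:affine}
\kappa(p\omega+(1-p)\omega')=\kappa(\omega)+_p\kappa(\omega')
\qquad\text{and}\qquad
\kappa(\rho\nu)=u_\rho[\iota\nu],
\end{equation}
for subdistributions $\omega,\omega'$, a distribution $\nu$, and $p,\rho\in[0,1]$.
\end{lemma}
\begin{proof}
Units are preserved. Extend $k\colon X\to\D\M Y$ to $k^+\colon\M X\to\D\M Y$ by $k^+(\bot)=0$. Then $\omega[k]$ is the Kleisli extension of $k^+$ for the monad $\D$. We use \emph{(i)} that $\iota$ is a monad morphism, \emph{(ii)} that $\kappa(k^+z)=s(z)[\kappa k]$ for each $z\in\M X$, and \emph{(iii)} associativity.
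\[
\kappa(\omega[k])\overset{(i)}=\iota(\omega)[\iota k^+][s]
\overset{(iii)}=\iota(\omega)[\kappa k^+]
\overset{(ii)}=\iota(\omega)[z\mapsto s(z)[\kappa k]]
\overset{(iii)}=\kappa(\omega)[\kappa k].
\]
Both equations in \eqref{eq:affine} are instances of this one.
\end{proof}

\subsection{Forgetting the mass}

\begin{lemma}[Collapse]\label{lem:collapse}
Assume that $\iota$ is a monad morphism and that $\kappa$ is not injective. Let $u=u_{1/2}$. Then
\begin{enumerate}
\item[(i)] $u_\rho=u$ for all $\rho\in(0,1)$;
\item[(ii)] $u[\iota\nu]=u[\iota\nu']$ whenever $\nu,\nu'\in\D X$ charge the same points; and
\item[(iii)] if $u$ is constant, then $\bot$ is a black hole.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i)} Let $\kappa(\omega)=\kappa(\omega')$ with $\omega(x)\ne\omega'(x)$. Substitute $e$ for $x$ and $\bot$ for every other point. By Lemma \ref{lem:kappa}, we obtain $u_{\omega(x)}=u_{\omega'(x)}$. Thus $u_a=u_b$ for some $a<b$, and \eqref{eq:affine} gives
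\[
u_{pa+(1-p)c}=u_{pb+(1-p)c}\qquad\text{for all }p,c\in[0,1].
\]
As $c$ varies, $pa+(1-p)c$ covers $[p,1-p]$. Therefore $u_r=u_{r+p(b-a)}$ for each $r\in[p,1-p]$. Given $0<r<r'<1$, take $N$ so large that $p=(r'-r)/(N(b-a))$ is at most $r$ and at most $1-r'$. In $N$ steps, we reach $u_r=u_{r'}$.

\emph{(ii)} We claim that $\kappa(\omega)=\kappa(\omega')$ whenever $\omega$ and $\omega'$ charge the same points and have mass less than $1$. We can pass from either one to their pointwise minimum by changing one coordinate at a time, so we may assume that they differ only at a point $x$. Let $m<1$ be their mass outside $x$. There is a distribution $\nu_0$ with
\[
\omega=m\nu_0+(1-m)r\delta_x,\qquad\omega'=m\nu_0+(1-m)r'\delta_x,\qquad r,r'\in(0,1).
\]
By \eqref{eq:affine} and \emph{(i)}, both are sent to $\iota(\nu_0)+_mu[\eta x]$. Now apply the claim to $\frac12\nu$ and $\frac12\nu'$.

\emph{(iii)} We have $u[\eta0]=u[\eta1]$ in $\T2$. Substituting $e$ for $0$ and $\bot$ for $1$ gives $u=u[\bot]$. By Lemma \ref{lem:kappa}, $u[\bot]=\kappa(\frac12\ket*)[\kappa(0)]=\kappa(0)=\bot$. Hence $\kappa(\rho\nu)=u[\iota\nu]=\bot$ for all $\rho\in(0,1)$.
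\end{proof}

\subsection{The dichotomy for distributive laws}

\begin{theorem}[Dichotomy for distributive laws]\label{thm:laws}
Let $\psi\colon\D\bS\to\bS\D$ be a distributive law over any nontrivial monad. Each failure is a black hole or keeps the evidence. In the first case, $\psi$ contains the black-hole law; in the second, it contains the evidence law.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:beck}, $\iota$ is a monad morphism, and so is $\kappa$. The middle unit law, applied to $v\at\nu$, says that
\begin{equation}\label{eq:middle}
v[\iota\nu]=v\at\nu\qquad\text{for all }v\in\bS1\text{ and }\nu\in\D X.
\end{equation}
Assume that $\kappa$ is not injective, and pick two different distributions $\nu,\nu'\in\D2$ that charge both points. Lemma \ref{lem:collapse}\emph{(ii)} and \eqref{eq:middle} give $u\at\nu=u\at{\nu'}$. So $u$ is constant and $\bot$ is a black hole. This proves the dichotomy.

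Let $\bot$ be a black hole. The monad morphism $j\colon\M\to\bS$ that extends the unit by $j(\bot)=\bot$ is injective, because $\bS$ is nontrivial. Moreover, $\psi(\D j(\omega))=\iota(\omega)[\bS\delta\circ j]=\kappa(\omega)$, which is the image under $j\D$ of the black-hole law at $\omega$.

Let $\bot$ keep the evidence. Define $j\colon\W\to\bS$ by $j(\rho,x)=u_\rho\at x$ and $j(\bot)=\bot$. Identifying $\W\D$ with $\D\M$, equations \eqref{eq:affine} and \eqref{eq:middle} give $j\D=\kappa$. Hence $\bS\delta\circ j=\kappa\circ\W\delta$. Since $\bS\delta$, $\kappa$ and $\W\delta$ are injective monad morphisms, so is $j$. Finally, for $\nu\in\D\W X$,
\[
\psi(\D j(\nu))=\iota(\nu)[\kappa\circ\W\delta]=\kappa(\nu[\W\delta])=j\D(\psi^\W(\nu)).\qedhere
\]
\end{proof}

\section{Functors with Supports}\label{sec:supports}

The previous proof took two facts from the distributive law: that $\iota$ is a monad morphism, and equation \eqref{eq:middle}. For functors with supports, we show that the first is automatic (Proposition \ref{prop:mixtures}) and that the second can be avoided (Theorem \ref{thm:supports}). We end with applications.

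\begin{definition}[Supports, cf.\ \cite{Manes}]
A functor $\F$ \emph{has supports} if there are subsets $\supp t\subseteq X$, for $t\in\F X$, such that $t$ lies in the image of $\F(\supp t)\to\F X$ and $\supp(\F f(t))=f(\supp t)$ for every function $f$.
\end{definition}

Supports may be infinite. Polynomial functors of any arity, multisets, distributions and the finite and full powersets have supports, and the property is closed under sums, products and composition.

Until Section \ref{sec:applications}, $\F$ has supports and $\T$ is a nontrivial monad on $\F\D$. The support of $t\in\T X=\F(\D X)$ is a set of distributions, which we call the \emph{components} of $t$. We use three facts.
\begin{enumerate}
\item[(S1)] The components of $f_*t$ are exactly the pushforwards of the components of $t$.
\item[(S2)] If $v\in\F1$ is not constant, then $v\at\nu$ has exactly one component, $\nu$.
\item[(S3)] If every component of $t$ equals $\nu$, then $t=v\at\nu$, where $v$ is the image of $t$ in $\F1$.
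\end{enumerate}
The first is the naturality of supports. The second holds because an element of $\F1$ with empty support comes from $\F\varnothing$ and is thus constant. The third holds because the identity of $\D X$ and the constant function at $\nu$ agree on $\supp t$, and so have the same effect on $t$.

\subsection{Mixtures are forced}

\begin{proposition}[Mixtures]\label{prop:mixtures}
The transformation $\iota\colon\D\to\T$ is a monad morphism.
\end{proposition}
\begin{proof}
By naturality, it is enough to prove $\iota(\lambda)[\iota k]=\iota(\lambda[k])$ for $\lambda\in\D I$ and $k\colon I\to\D Y$ with $I$ finite. For a distribution $\nu$ on a finite set $X$, define
\[
R(\nu)=\iota(\lambda)[i\mapsto\iota(\delta_i\otimes\nu)]\in\T(I\times X).
\]
For each $g\colon I\times X\to Y$, we have
\begin{equation}\label{eq:rows}
g_*R(\nu)=\iota(\lambda)[i\mapsto\iota(g(i,-)_*\nu)].
\end{equation}
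It suffices to prove $R(\nu)=\iota(\lambda\otimes\nu)$: we then take for $\nu$ the product of the distributions $k(i)$, restricted to the points they charge, and let $g(i,x)=x_i$.

The projection to $I$ sends $R(\nu)$ to $\iota(\lambda)$. Thus, each component $d$ of $R(\nu)$ has first marginal $\lambda$, and the image of $R(\nu)$ in $\F1$ is $e$. By (S3), it remains to prove that $d=\lambda\otimes\nu$.

Let us first take $\nu$ uniform. Fix $i\in I$ and $x,x'\in X$. Let $g\colon I\times X\to X$ be the projection, and let $g'$ differ from it by exchanging $x$ and $x'$ on row $i$ only. By \eqref{eq:rows} and \eqref{eq:idem}, both send $R(\nu)$ to $\iota(\nu)$, so $g_*d=\nu=g'_*d$. Comparing the masses at $x$ gives $d(i,x)=d(i,x')$. Each row of $d$ is therefore uniform, and $d=\lambda\otimes\nu$.

A distribution with rational weights is a pushforward of a uniform one. By \eqref{eq:rows} and (S1), the claim also holds for it.

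Finally, let $\nu$ be arbitrary. Fix $x\in X$ and a rational $r\in[0,\nu(x)]$. Let $\nu'$ be the distribution on $X+\{z\}$ obtained by moving mass $r$ from $x$ to a new point $z$. Merging $z$ with $x$ sends $R(\nu')$ to $R(\nu)$, so $d$ is the image of some component $d'$ of $R(\nu')$. The indicator function of $z$ sends $\nu'$ to a distribution with rational weights. By the previous case, $d'(i,z)=\lambda(i)r$, and so $d(i,x)\ge\lambda(i)r$. As $r$ was arbitrary, $d\ge\lambda\otimes\nu$ pointwise. Both have mass $1$, so they are equal.
\end{proof}

\subsection{The dichotomy for all monad structures}

\begin{theorem}[Dichotomy for functors with supports]\label{thm:supports}
Let $\F$ have supports. In every nontrivial monad structure on $\F\D$, each failure is a black hole or keeps the evidence.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:mixtures} and Lemma \ref{lem:kappa}, $\kappa$ is a monad morphism. Assume that it is not injective. By Lemma \ref{lem:collapse}, we must show that $u$ is constant. For a finite nonempty set $X$, let $\Phi_X=u[\iota\upsilon_X]\in\F\D X$. Then $\Phi_1=u$. Lemma \ref{lem:collapse}\emph{(ii)} and \eqref{eq:affine} give, respectively,
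\begin{equation}\label{eq:phi}
q_*\Phi_X=\Phi_{X'}\ \text{ for each surjection }q\colon X\to X',\qquad
\Phi_2=u\at{\delta_0}+_{1/2}u\at{\delta_1}.
\end{equation}

\emph{Step 1: each component of $\Phi_2$ is a Dirac distribution.} For any set $Y$ and any $w\in\F Y$, let $\hat w=\F\delta(w)\in\T Y$; its components are Dirac distributions. Mix two disjoint copies of it,
\[
\Delta(w)=(\mathrm{in}_0)_*\hat w+_{1/2}(\mathrm{in}_1)_*\hat w\in\T(Y+Y).
\]
This construction is natural: $(f+f)_*\Delta(w)=\Delta(\F f(w))$. Call a component of $\Delta(w)$ \emph{mixed} if it charges both copies of $Y$. We apply this to $Y=\D X$ and $w=\Phi_X$.

We claim that a mixed component $d$ of $\Delta(\Phi_X)$ is concentrated on the two copies of the point $\upsilon_X\in Y$. Let $\sigma$ be a permutation of $X$, and let $g\colon Y+Y\to Y$ be the identity on the first copy and $\D\sigma$ on the second. By \eqref{eq:phi}, $\F\D\sigma(w)=w$. Hence $g_*\Delta(w)=\hat w+_{1/2}\hat w=\hat w$, and $g_*d$ is a Dirac distribution. If $d$ charges $y$ in the first copy and $y'$ in the second, it follows that $y=\sigma_*y'$. This holds for all $\sigma$, so $y=y'=\upsilon_X$, which proves the claim.

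Collapsing each copy of $Y$ to a point sends $\Delta(\Phi_X)$ to $u\at{\delta_0}+_{1/2}u\at{\delta_1}=\Phi_2$. If $\Phi_2$ had a component that is not Dirac, then (S1) would give a mixed component $d$ of $\Delta(\Phi_3)$, concentrated on the copies of $\upsilon_3$. Take a surjection $q\colon3\to2$. By naturality and \eqref{eq:phi}, $(\D q+\D q)_*d$ is a mixed component of $\Delta(\Phi_2)$. It is concentrated on the copies of $q_*\upsilon_3\ne\upsilon_2$, contradicting the claim.

\emph{Step 2: $u$ is constant.} Assume that it is not, and consider
\[
R=u\at{\upsilon_2}[i\mapsto\iota(\delta_i\otimes\upsilon_2)]\in\T(2\times2).
\]
The first projection sends $R$ to $u\at{\upsilon_2}$. By (S1) and (S2), $R$ has a component $d$ with first marginal $\upsilon_2$; it charges some $(0,x)$ and some $(1,x')$. The two functions $(i,y)\mapsto y$ and $(i,y)\mapsto y+i \pmod 2$ both send $R$ to
\[
u\at{\upsilon_2}[i\mapsto\iota\upsilon_2]=u[\iota\upsilon_2]=\Phi_2.
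\]
By Step 1, both send $d$ to a Dirac distribution. Then $x=x'$ and $x=x'+1\pmod 2$, which is impossible.
\end{proof}

\subsection{Application---No-go results}\label{sec:applications}

\begin{corollary}[Small effects]\label{cor:small}
Consider a nontrivial monad structure on $\F\D$ satisfying (A) or (B). If $\F1$ has fewer than $2^{\aleph_0}$ non-constant elements, then there is at most one failure, and it is a black hole.
\end{corollary}
\begin{proof}
If a failure keeps the evidence, then the $u_\rho$ with $\rho\in(0,1]$ are pairwise different. They are not constant, because $u_\rho\at{\delta_0}=\kappa(\rho\delta_0)\ne\kappa(\rho\delta_1)=u_\rho\at{\delta_1}$. So every failure is a black hole. If $\bot$ is a black hole, then $e+_{1/2}\bot=\bot$ in $\T1$. Substituting another failure $\bot'$ gives $\bot'+_{1/2}\bot=\bot$ in $\T\varnothing$. By symmetry, this element also equals $\bot'$.
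\end{proof}

\begin{corollary}[Exceptions]\label{cor:exceptions}
The only monad structure on the functor $\D+1$ is black-hole semantics. If $|E|\ge2$, the functor $\D+E$ has no monad structure.
\end{corollary}
\begin{proof}
The functor $\F X=X+E$ has supports, and $\F1$ has a single non-constant element. Any monad structure is nontrivial, since $\F\D2$ is infinite. Corollary \ref{cor:small} excludes $|E|\ge2$. For $|E|=1$, it shows that $\kappa\colon\D\M\to\M\D$ is the black-hole law. This map is surjective and a monad morphism, so it determines the monad structure of its codomain.
\end{proof}

\begin{example}
There is no distributive law of $\D$ over the monad of any countable algebraic theory with two constants that are not provably equal. This covers rings, semirings, bounded lattices and Boolean algebras. Nor is there one over the continuation monad $R^{R^X}$ for a finite set $R$ with $|R|\ge2$.
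\end{example}

\subsection{Application---Continuous semantics}
Let $\Giry$ be the Giry monad on standard Borel spaces \cite{Giry}, and let $\Giry\M$ be the monad of subprobability measures \cite{Panangaden}. Definition \ref{def:alternatives} makes sense in this category, with measurable substitutions.

\begin{theorem}[Continuous dichotomy]\label{thm:continuous}
\leavevmode
\begin{enumerate}
\item For every distributive law of $\Giry$ over a nontrivial monad on standard Borel spaces, each failure is a black hole or keeps the evidence.
\item The functor $\Giry+1$ has exactly one monad structure. If $E$ is a standard Borel space with at least two points, $\Giry+E$ has none.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:beck} holds in any category, and Lemma \ref{lem:kappa} only uses measurable substitutions. In Lemma \ref{lem:collapse}\emph{(i)}, we replace the point $x$ by a measurable set on which $\omega$ and $\omega'$ differ. Part \emph{(ii)} is only needed for $X=2$, and part \emph{(iii)} is unchanged. Points of $\Giry2=[0,1]$ are separated by measurable functions to $2$. The first paragraph of the proof of Theorem \ref{thm:laws} therefore proves (1).

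For (2), consider a monad structure on $\Giry+E$. The element $e$ is not constant, so $\iota$ is the inclusion. Let us prove that it is a monad morphism. For $\nu\in\Giry X$ and measurable $k\colon X\to\Giry Y$, the element $\nu[k]$ maps to $e$ along $Y\to1$, so it is a probability measure. For measurable $g\colon X\to[0,1]=\Giry2$, let $J(g)=\nu[g](\{1\})$. By naturality, $\nu[k](B)=J(x\mapsto k(x)(B))$. Applying this to the kernel $(g,g',1-g-g')$ into $\Giry3$ shows that $J(g+g')=J(g)+J(g')$ whenever $g+g'\le1$. Naturality and the unit law give $J(1_A)=\nu(A)$. Thus $J$ is monotone, and it agrees with integration against $\nu$ on simple functions with rational values. Approximating from above and below, $J(g)=\int g\,d\nu$, as required.

Fix $\bot\in E$. Only one element of $1+E$ is not constant, so $\kappa$ is not injective, as in Corollary \ref{cor:small}. If $u=e$, Lemma \ref{lem:collapse}\emph{(ii)} would contradict the injectivity of $\iota$. So $u$ is constant and $\bot$ is a black hole. As in Corollaries \ref{cor:small} and \ref{cor:exceptions}, $E$ has one point and $\kappa$, which has the inclusion as a measurable section, determines the structure.

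This structure exists. Indeed, $\omega[k]$ has mass $1$ exactly when $\omega$ has mass $1$ and $k(x)$ has mass $1$ for $\omega$-almost all $x$. Identifying all measures of mass less than $1$ is therefore a congruence on $\Giry\M$, with quotient $\Giry+1$.
\end{proof}

\section{Counterexample---Normalization without Supports}\label{sec:counter}

The dichotomy does not hold for all monad structures on all functors $\F\D$. We build a counterexample by alternating two extensions: one turns a functor into a monad (Lemma \ref{lem:monad}), and the other restores the shape $\F\D$ (Lemma \ref{lem:shape}).

In this section, functors are finitary. We specify them on nonempty sets, and we let $\bH\varnothing$ be the set of constant elements of $\bH1$. By a theorem of Trnkov\'a \cite{Trnkova}, they then preserve injections and finite intersections. Monads with a failure follow this convention, and so does $\F\D$ when $\F$ does. We repeatedly use that, for a subfunctor $\bH_0\subseteq\bH$ and an injection $i$,
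\begin{equation}\label{eq:reflect}
\bH i(h)\in\bH_0\quad\text{implies}\quad h\in\bH_0.
\end{equation}
This holds by applying a retraction of $i$ or, when its domain is empty, by the convention.

\begin{lemma}[Extending to a monad]\label{lem:monad}
Let $\T$ be a nontrivial monad with a failure that is a subfunctor of $\G$. Then $\G$ is a subfunctor of a finitary monad that has $\T$ as a submonad.
\end{lemma}
\begin{proof}
The pairs $(A,g\colon\G A\to A)$ whose restriction to $\T A$ is a $\T$-algebra form a finitary variety. Let $\T'$ be its monad. Reading elements of $\G X$ as operations gives a natural transformation $\G\to\T'$, which restricts to a monad morphism on $\T$.

Let us prove that it is injective at each nonempty $X$. Take $A=\T(X+\G X)$ and the injection $i=\eta\circ\mathrm{in}_0\colon X\to A$. Let $g$ be the multiplication on $\T A$. For $t\in\G X\setminus\T X$, the elements $\G i(t)$ are pairwise different and lie outside $\T A$, by \eqref{eq:reflect}; we set $g(\G i(t))=\eta(\mathrm{in}_1t)$. Define $g$ arbitrarily elsewhere. On $\T X$, the function $t\mapsto g(\G i(t))$ is the injection $\T(\mathrm{in}_0)$. Its image contains no $\eta(\mathrm{in}_1t)$, because $\T$ is nontrivial. So this function is injective on $\G X$, and this algebra separates the operations.
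\end{proof}

\begin{lemma}[Extending to a composite]\label{lem:shape}
Let $\F$ have a failure and let $\F\D\subseteq\bH$. Then there are a functor $\F'\supseteq\F$ and an injective natural transformation $\bH\to\F'\D$ that extends the inclusion $\F\D\subseteq\F'\D$.
\end{lemma}
\begin{proof}
Injectivity can be arranged at the end. Given any extension $j'\colon\bH\to\F'\D$, let $\mathbf Q$ be $\bH$ with the subfunctor $\F\D$ collapsed to a point. Replace $\F'$ by $\F'\times\mathbf Q$, embedding $\F$ at that point, and send $h$ to $(j'(h),[\bH\delta(h)])$. By \eqref{eq:reflect}, the second coordinate detects and determines each $h\notin\F\D$.

We prove that any natural $j\colon\bH_0\to\F\D$, defined on a subfunctor $\bH_0\subseteq\bH$, extends to $\bH$ after enlarging $\F$. By transfinite recursion, taking unions at limit stages, it is enough to extend $j$ to the subfunctor generated by one more element. Intersecting $\bH_0$ with that subfunctor, we may assume that $\bH$ is generated by a single element over a finite set. By \eqref{eq:reflect}, $\bH_0$ is then generated by the finitely many images of this element under quotient maps that lie in $\bH_0$. Hence $j$ takes values in $\F\K$, for a subfunctor $\K\subseteq\D$ generated by a Dirac distribution and finitely many others. Note that $\K$ preserves finite sets.

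Fix a nonempty set $Y$. A \emph{triple} $(X,f,h)$ consists of a finite set $X$, a function $f\colon\K X\to Y$ and an element $h\in\bH X$. Let $LY$ be the set of triples modulo
\[
(X,f\circ\K g,h)\sim(X',f,\bH g(h)),\qquad g\colon X\to X'.
\]
This equivalence is generated by two \emph{reductions}: from left to right when $g$ is surjective, and from right to left when $g$ is injective. Let us check that any two reductions from $(X,f,h)$ can be joined by one further reduction on each side.
\begin{enumerate}
\item[(i)] For two injections, restrict to the intersection of their images, which $\bH$ preserves.
\item[(ii)] For an injection $i$ and a surjection $q$, factor $qi=i'q'$ with $q'$ surjective and $i'$ injective. Reduce the two results along $q'$ and $i'$, respectively.
\item[(iii)] For two surjections $q_1,q_2$, let $p\colon X\to P$ be the diagonal of their pushout, with a section $c$. Each element of $\K X$ is $g_*\pi$, for a generator $\pi\in\D\Omega$ with $\Omega$ finite and some $g\colon\Omega\to X$. Since $f$ factors through $\K q_1$ and $\K q_2$, moving one value of $g$ within a fibre of $q_1$ or $q_2$ does not change $f(g_*\pi)$. Finitely many such moves turn $g$ into $cpg$. So $f$ factors through $\K p$, and both results reduce to the triple over $P$.
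\end{enumerate}
By the Church--Rosser argument, equivalent triples have a common reduct.

When $h\in\bH_0X$, the triple has a \emph{value}, $\F f(j(h))\in\F Y$. Reductions preserve having a value, by \eqref{eq:reflect}, and they preserve the value, by naturality. Therefore, values define a function $L_0Y\to\F Y$ on the set $L_0Y\subseteq LY$ of classes that contain such a triple. Let $\F'Y$ be the pushout of $\F Y\leftarrow L_0Y\hookrightarrow LY$. It contains $\F Y$, it is functorial by postcomposition, and it is finitary because each $\K X$ is finite. Finally, $h\mapsto(X,\id,h)\in\F'\K X\subseteq\F'\D X$ is natural in finite $X$ and extends $j$. Since $\bH$ is finitary, it extends to all sets.
\end{proof}

\begin{theorem}[The hypotheses are needed]\label{thm:counter}
There are a finitary functor $\F\supseteq\M$ and a nontrivial monad structure on $\F\D$ such that $\kappa(\omega)=\omega^\circ\in\M\D X\subseteq\F\D X$ for every subdistribution $\omega$. Its failure $\bot$ is not a black hole and does not keep the evidence.
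\end{theorem}
\begin{proof}
On the set $A=[0,1]+\{\bot\}$, interpret $\bot$ as a constant and each $\nu\in\D X$ as the operation
\[
(a_x)_{x\in X}\ \longmapsto\ \frac{\sum_{a_x\ne\bot}\nu(x)a_x}{\sum_{a_x\ne\bot}\nu(x)},
\]
with value $\bot$ when the denominator vanishes. Let $\T_0$ be the finitary monad of term operations of this algebra. The interpretation $\M\D\to\T_0$ is natural, and it sends Dirac distributions to variables. It is injective, as we see by evaluating on indicator functions. Substituting $\bot$ for the extra variable of $\omega\in\D(X+1)$ gives the operation $\omega^\circ$.

Start from $\F_0=\M$ and $\F_0\D\subseteq\T_0$. Applying Lemmas \ref{lem:shape} and \ref{lem:monad} in turn, we obtain
\[
\F_0\D\subseteq\T_0\subseteq\F_1\D\subseteq\T_1\subseteq\F_2\D\subseteq\cdots,
\]
where the inclusions $\T_n\subseteq\T_{n+1}$ are monad morphisms and the inclusions $\F_n\D\subseteq\F_{n+1}\D$ come from $\F_n\subseteq\F_{n+1}$. A union of a chain of finitary monads is a monad. Here, its underlying functor is $\F\D$, for $\F=\bigcup_n\F_n$. Its unit $e$ lies in $\M1$, so $\iota$ and $\kappa$ are computed in $\T_0$. Hence $\kappa(\omega)=\omega^\circ$. In particular, $\kappa(\frac12\ket*)=\kappa(\ket*)\ne\bot$.
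\end{proof}

\begin{remark}
This monad forgets the evidence at a different price. By Lemma \ref{lem:collapse}\emph{(ii)}, its $\iota$ is not a monad morphism: composing two probabilistic choices need not give their mixture, even when nothing fails.
\end{remark}

\section{Conclusions}

The uniqueness of black-hole semantics is the smallest case of a general constraint. For distributive laws over arbitrary monads, and for arbitrary monad structures over functors with supports, a failure that does not absorb everything must retain the whole subdistribution. No flag, list of exceptions or rounded weight can stand in for the evidence. This supports the proposal of Di Lavore, Rom\'an and Sz\'eles \cite{DRS}: within these classes, a semantics that returns the posterior alone has to give up associativity.

The counterexample shows that some hypothesis on the functor or on the composition is needed. We have not determined the weakest one. In the continuous case, we treated arbitrary monad structures only for $\Giry+E$; a measurable analogue of supports remains to be developed.

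\end{document}
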